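\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.05in]{geometry}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Th}{Th}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KA}{\mathfrak{A}}
\newcommand{\KS}{\mathfrak{S}}
\newcommand{\Ehat}{\hat{E}}
\newcommand{\ehat}{\hat{e}}
\newcommand{\Hhat}{\hat{H}}
\newcommand{\phat}{\hat{p}}
\newcommand{\pihat}{\hat{\pi}}
\newcommand{\ihat}{\hat{\imath}}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title{Topological T-duality for sphere bundles\\ as a coboundary map}
\author{Claude}
\date{Autonomous unpublished manuscript}

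\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the T-duality isomorphism of Lind, Sati and
Westerland for sphere bundles, in any cohomology theory with a periodic
twisting by higher gerbes. On each fiber, the T-duality transformation is
the coboundary map of the pair $(S^{2q+1},S^q)$, and the twisted cohomology
of $S^{2q+1}$ is zero.
\end{abstract}

\tableofcontents

\vspace{1cm}
Let $E$ and $\Ehat$ be smooth $S^q$-bundles over a space $X$, where
$q\geq1$, and put $n=2q-1$. Their fiberwise join is an $S^{n+2}$-bundle
containing both of them. An $n$-gerbe on the join whose class generates
$H^{n+2}$ of every fiber restricts to $n$-gerbes $H$ on $E$ and $\Hhat$ on
$\Ehat$, and pairs $(E,H)$, $(\Ehat,\Hhat)$ that arise in this way are
called \emph{T-dual}. For circle bundles, this is Bunke-Schick's formulation
\cite{BS} of the duality of Bouwknegt, Evslin and Mathai \cite{BEM}, under
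which dual pairs have isomorphic twisted K-theory.

\medskip
Lind, Sati and Westerland \cite{LSW} extended the isomorphism to all $q$.
Their main example of a suitable cohomology theory is the Bott-inverted
iterated algebraic K-theory $\KA_n=K^{(n-1)}(ku)[\beta_n^{-1}]$. More
generally, a twisting of a ring spectrum $R$ by $n$-gerbes determines a Bott
class $\beta\in\pi_{n+1}R$, which one asks to be invertible. Our purpose is
to give a simpler proof of their main theorem:

\begin{introthm}\label{thm:intro}
Let $R$ be an $A_\infty$ ring spectrum with a twisting by $n$-gerbes whose
Bott class is a unit. If $(E,H)$ and $(\Ehat,\Hhat)$ are T-dual, then the
Fourier-Mukai transformation
$$T=\phat_!\circ\Lambda\circ p^*\colon
R^*(E;\tau_E\otimes H)\to R^*(\Ehat;\Hhat)$$
is an isomorphism. Here $\tau_E$ is the twist given by the vertical tangent
bundle of $E$.
\end{introthm}

This appears below as Theorem \ref{thm:main}. As in \cite{LSW}, the bundles
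need not be orientable. Their assumption that $X$ has the homotopy type of a
finite complex is not needed.

\medskip
The proof in \cite[\S3.2]{LSW} follows the plan of \cite{BS}, which is also
used in \cite{BEM2} and \cite[\S6.1]{CHU}. One first calculates $T$ over a
point. This requires the ring $R^*(S^q\times S^q)$, and an analysis of
nullhomotopies of twists which identifies $\Lambda$ with multiplication by a
Poincar\'e class $1\pm\beta x\hat x$. One then shows that $T$ commutes with
Mayer-Vietoris boundary operators, and inducts over the cells of $X$.

\medskip
We do not calculate $\Lambda$ or $T$. The join $S^q*\Ehat_x$ is obtained
from $S^q$ by attaching $D^{q+1}\times\Ehat_x$. In this picture $p$ is the
attaching map, $\Lambda$ is transport along the radii of the disc, and
$\phat_!$ is the coboundary for $(D^{q+1},S^q)$. So on a fiber, $T$ is the
coboundary for the pair $(S^{2q+1},S^q)$. It is an isomorphism because the
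twisted cohomology of $S^{2q+1}$ vanishes, and that vanishing is just the
invertibility of $\beta$. No induction is needed to pass from the fibers to
$X$, since $T$ comes from a map of parametrized spectra. The same exact
sequence yields the converse theorem of \cite[\S3.3]{LSW}.

\medskip
The new step is the identification of $T$ with a coboundary (Lemma
\ref{lem:coboundary}), which we have not found in the literature. The other
ingredients are familiar. The fiberwise argument is standard in parametrized
homotopy theory \cite{MS,ABG}, and Lemma \ref{lem:umkehr} is the fact
underlying the Gysin sequence. Lemma \ref{lem:acyclic} adapts Rosenberg's
calculation of the twisted K-theory of $S^3$ \cite{Ro}; see also
\cite[\S8.1]{BCMMS}, and \cite{Br} for higher spheres. Dove and Schick
\cite{DS} use the decomposition of the join into mapping cylinders to
classify T-dual torus bundles. Westerland \cite{We} interprets the
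isomorphism for circle bundles as Atiyah duality, taking the isomorphism as
known. Finally, realizing an isomorphism as a boundary map with acyclic
third term is an old device, used for instance in Rieffel's proof of Connes'
Thom isomorphism \cite{Ri}.

\medskip
In Sec.~\ref{sec:twists} we fix conventions for twisted cohomology and
Umkehr maps. The theorem is formulated in Sec.~\ref{sec:formulation} and
proved in Sec.~\ref{sec:proof}, and its converse is deduced in
Sec.~\ref{sec:converse}. From \cite{LSW} we take only definitions.

\section{Twistings by $n$-gerbes and Umkehr maps}\label{sec:twists}

Throughout, $R$ is an $A_\infty$ ring spectrum, and modules are right
modules.

\subsection{Generalities on twisted cohomology}

A \emph{local system} $M$ on a space $Y$ is a parametrized $R$-module, that
is, a functor from the singular complex of $Y$ to the $\infty$-category of
$R$-modules. Its limit is the spectrum of sections $\Gamma(Y;M)$, and
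$R^k(Y;M):=\pi_{-k}\Gamma(Y;M)$. Relative groups are defined using the fiber
of the restriction map. We often omit pullbacks of coefficients from the
notation. We use the following formal properties of limits and right Kan
extensions; see \cite[Ch.~4]{Lu}, \cite{ABG} or \cite{MS}.

\begin{enumerate}\itemsep0em
\item[(a)] The long exact sequence of a pair is natural in the pair and in
$M$. The functor $\Gamma(-;M)$ carries homotopy pushouts of spaces over $Y$
to homotopy pullbacks, so excision and Mayer-Vietoris hold.
\item[(b)] A homotopy between $f,g\colon Y'\to Y$ induces an equivalence
$f^*M\simeq g^*M$, called \emph{transport}. It is compatible with
restriction to subspaces of $Y'$.
\item[(c)] For a fiber bundle $f\colon Y\to B$, the functor $f^*$ has a right
adjoint $f_*$. It commutes with base change, so that
$(f_*M)_b\simeq\Gamma(Y_b;M)$, and $\Gamma(B;f_*M)\simeq\Gamma(Y;M)$.
\item[(d)] A map of local systems which is an equivalence at every point
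induces an equivalence on sections.
\end{enumerate}

\subsection{Twistings and their Bott classes}

The space $B\GL_1R$ classifies local systems of free rank one $R$-modules,
with $\GL_1R\subset\Omega^\infty R$ acting on $R$ by left multiplication
\cite{ABGHR}.

\begin{defn}\label{def:bott}
A \emph{twisting of $R$ by $n$-gerbes} is a based map
$\omega\colon K(\Z,n+2)\to B\GL_1R$. Its \emph{Bott class}
$\beta\in\pi_{n+1}R$ is defined by writing the composite
$$S^{n+1}\longrightarrow K(\Z,n+1)\xrightarrow{\ \Omega\omega\ }\GL_1R
\subset\Omega^\infty R$$
as $1+\beta\in R^0(S^{n+1})=\pi_0R\oplus\pi_{n+1}R$. Here the first map is
the standard generator of $\pi_{n+1}$.
\end{defn}

Given $\omega$, an $n$-gerbe $H\colon Y\to K(\Z,n+2)$ determines the local
system classified by $\omega\circ H$. We denote it by $H$ as well. The groups
$R^*(Y;H)$ are then the twisted cohomology groups of \cite[\S1.1]{LSW}.

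\begin{exmp}\label{ex:periodic}
Let $\iota\in\pi_{n+1}\Sigma^\infty K(\Z,n+1)_+$ be the reduced fundamental
class, and put $\KS_n=\Sigma^\infty K(\Z,n+1)_+[\iota^{-1}]$. A
\emph{periodic twisting} in the sense of \cite[\S1.4]{LSW} is an $A_\infty$
map $\phi\colon\KS_n\to R$. It gives the twisting
$$K(\Z,n+2)\to B\GL_1\bigl(\Sigma^\infty K(\Z,n+1)_+\bigr)\to B\GL_1R,$$
whose Bott class is the unit $\phi_*(\iota)$. For $R=\KA_n$ this class is
$\beta_n$.
\end{exmp}

\subsection{Umkehr maps}

Let $f\colon Y\to B$ be a smooth $S^q$-bundle with vertical tangent bundle
$V$. For a local system $M$ on $Y$, write $\tau_Y\otimes M$ for the local
system $y\mapsto S^{V_y}\wedge M_y$. Thus $\tau_Y$ carries the dimension of
$V$, and $R^*(Y;\tau_Y)=R^*(Y^{-V})$, as in \cite[\S2.3]{LSW}.

The Pontrjagin-Thom collapse is performed fiber by fiber. It is a family of
maps $c_b\colon S\to Y_b^{-V}$ parametrized by $B$, and is compatible with
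pullback of bundles \cite{ABG}. For a local system $N$ on $B$ we have
$\Gamma(Y_b;\tau_Y\otimes N_b)=F(Y_b^{-V},N_b)$, so precomposition with $c_b$
gives a map of local systems
\begin{equation}\label{eq:umkehr}
f_*(\tau_Y\otimes f^*N)\to N.
\end{equation}
On sections it induces the \emph{Umkehr map}
$f_!\colon R^*(Y;\tau_Y\otimes f^*N)\to R^*(B;N)$.

When $Y=S^q\times B$, the embedding $S^q\subset\mathbb{R}^{q+1}$ stably
trivializes $V$. We use this to identify $R^k(Y;\tau_Y\otimes M)$ with
$R^{k+q}(Y;M)$.

\begin{lem}\label{lem:umkehr}
For the projection $f\colon S^q\times B\to B$, the map $f_!$ is, up to sign,
the coboundary followed by the suspension isomorphism:
$$R^{k+q}(S^q\times B;N)\xrightarrow{\ \delta\ }
R^{k+q+1}\bigl((D^{q+1},S^q)\times B;N\bigr)\cong R^k(B;N).$$
\end{lem}

\begin{proof}
The family $c_b$ is constant. After $q+1$ suspensions, it is the map
$S^{q+1}\to\Sigma(S^q_+)$ that collapses the complement of an open annulus.
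Regard $S^{q+1}=D^{q+1}\cup CS^q$ as the mapping cone of
$S^q_+\to D^{q+1}_+$, and take the annulus between $D^{q+1}$ and the cone
point. The collapse is then the connecting map of the cofiber sequence
$S^q_+\to D^{q+1}_+\to S^{q+1}$. Now apply $F(-,\Gamma(B;N))$.
\end{proof}

\section{T-duality for sphere bundles}

We fix $q\geq1$, $n=2q-1$, and a twisting $\omega$ of $R$ by $n$-gerbes with
Bott class $\beta$.

\subsection{The T-duality transformation}\label{sec:formulation}

Let $\pi\colon E\to X$ and $\pihat\colon\Ehat\to X$ be smooth $S^q$-bundles.
Write $P=E\times_X\Ehat$ for the correspondence space, with projections
$p\colon P\to E$ and $\phat\colon P\to\Ehat$. The fiberwise join
$J=E*_X\Ehat$ is the double mapping cylinder of $p$ and $\phat$. It comes
with inclusions $i\colon E\to J$ and $\ihat\colon\Ehat\to J$, and the
cylinder coordinate gives a homotopy $h_t\colon P\to J$ from $h_0=i\circ p$
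to $h_1=\ihat\circ\phat$.

\begin{defn}[\cite{BS,LSW}]
The pairs $(E,H)$ and $(\Ehat,\Hhat)$ are \emph{T-dual} if there is a map
$\Th\colon J\to K(\Z,n+2)$ whose class generates $H^{n+2}(J_x;\Z)$ for every
$x\in X$, and such that $H\simeq\Th\circ i$ and $\Hhat\simeq\Th\circ\ihat$.
\end{defn}

Choose such a map and such homotopies. By (b), we may take $H=\Th\circ i$ and
$\Hhat=\Th\circ\ihat$. Transport along $h$ is then an equivalence
$\Lambda\colon p^*H\simeq\phat^*\Hhat$. The bundle $\phat\colon P\to\Ehat$
is a pullback of $\pi$, so its twist is $\tau_P=p^*\tau_E$. The
\emph{T-duality transformation} is the composite
$$T\colon R^*(E;\tau_E\otimes H)\xrightarrow{p^*}
R^*(P;\tau_P\otimes p^*H)\xrightarrow{\Lambda}
R^*(P;\tau_P\otimes\phat^*\Hhat)\xrightarrow{\phat_!}R^*(\Ehat;\Hhat).$$

\begin{thm}\label{thm:main}
If $\beta$ is a unit in $\pi_*R$, then $T$ is an isomorphism for all T-dual
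pairs $(E,H)$ and $(\Ehat,\Hhat)$, over any space $X$.
\end{thm}

By Example \ref{ex:periodic}, this covers every periodic twisting, and so
contains the main theorem of \cite[\S3.1]{LSW}. If $R$ is $E_\infty$, as
$\KA_n$ is, then an $R$-orientation of the vertical tangent bundle identifies
$\tau_E\otimes H$ with $\Sigma^qH$. In that case the isomorphism reads
$R^{*+q}(E;H)\cong R^*(\Ehat;\Hhat)$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The first two lemmas concern a single fiber, and hold whether or not $\beta$
is a unit.

\begin{lem}\label{lem:coboundary}
Let $X$ be a point. Up to sign and an isomorphism of the target, $T$ is the
coboundary
$$\delta\colon R^{*+q}(E;H)\to R^{*+q+1}(J,E;\Th).$$
In particular, $T$ is an isomorphism if and only if $R^*(J;\Th)=0$.
\end{lem}

\begin{proof}
Identify $E$ with $S^q=\partial D^{q+1}$, and define
$$\chi\colon(D^{q+1},S^q)\times\Ehat\to(J,E),\qquad
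\chi\bigl((1-t)e,\ehat\bigr)=h_t(e,\ehat).$$
This map presents $J$ as the result of attaching $D^{q+1}\times\Ehat$ to $E$
along $p$. By excision, $\chi^*$ is an isomorphism on relative cohomology.

Shrinking the disc to its center gives a homotopy
$(v,\ehat)\mapsto\chi((1-t)v,\ehat)$ from $\chi$ to the map
$(v,\ehat)\mapsto\ihat(\ehat)$. On $S^q\times\Ehat$ this homotopy is exactly
$h$. Transport along it is therefore an equivalence
$\bar\Lambda\colon\chi^*\Th\simeq\Hhat$ over $D^{q+1}\times\Ehat$ that
extends $\Lambda$. By naturality of the coboundary, the square
$$\begin{CD}
R^{k+q}(E;H) @>{\delta}>> R^{k+q+1}(J,E;\Th)\\
@V{\Lambda\circ p^*}VV @V{\cong}V{\bar\Lambda\circ\chi^*}V\\
R^{k+q}(S^q\times\Ehat;\Hhat) @>{\delta}>>
R^{k+q+1}\bigl((D^{q+1},S^q)\times\Ehat;\Hhat\bigr)
\end{CD}$$
commutes. By Lemma \ref{lem:umkehr}, the lower right group is
$R^k(\Ehat;\Hhat)$ and the bottom map is $\pm\phat_!$. So the composite
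through the lower left corner is $\pm T$. The last assertion follows from the
long exact sequence of $(J,E)$.
\end{proof}

\begin{lem}\label{lem:acyclic}
Let $\Th\colon S^{n+2}\to K(\Z,n+2)$ represent a generator. Then
$R^*(S^{n+2};\Th)=0$ if and only if $\beta$ is a unit.
\end{lem}

\begin{proof}
The local system $\Th$ is glued from constant systems $R$ on the two
hemispheres. The gluing map $S^{n+1}\to\GL_1R$ is the adjoint of
$\omega\circ\Th$, so it is $1\pm\beta$ by Definition \ref{def:bott}. The
Mayer-Vietoris map from the two hemispheres to the equator is therefore
$$\pi_kR\oplus\pi_kR\to R^{-k}(S^{n+1})=\pi_kR\oplus\pi_{k+n+1}R,\qquad
(a,b)\mapsto(a-b,\ \mp\beta b).$$
Hence $R^*(S^{n+2};\Th)=0$ exactly when left multiplication by $\beta$ is a
bijection of $\pi_*R$, which is to say that $\beta$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $r=\pi\circ p=\pihat\circ\phat$, and consider the maps of local systems
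on $X$
$$\pi_*(\tau_E\otimes H)\to r_*(\tau_P\otimes p^*H)\to
r_*(\tau_P\otimes\phat^*\Hhat)\to\pihat_*\Hhat.$$
The first is $\pi_*$ of the unit $\mathrm{id}\to p_*p^*$, the second is
$r_*$ of $\Lambda$, and the third is $\pihat_*$ of the map \eqref{eq:umkehr}
for $\phat$. By (c), the composite induces $T$ on sections over $X$, and at a
point $x$ it is the T-duality transformation for the fibers $E_x$ and
$\Ehat_x$. The latter is an equivalence by Lemmas \ref{lem:coboundary} and
\ref{lem:acyclic}. By (d), $T$ is an isomorphism.
\end{proof}

\begin{rem}
The equality of the two fiber dimensions played no role. The same proof
applies to an $S^q$-bundle and an $S^{\hat q}$-bundle with $q,\hat q\geq1$
and $n=q+\hat q-1$. Fibers of different dimensions are studied in \cite{CHU}.
\end{rem}

\subsection{Invertibility of the Bott class is necessary}\label{sec:converse}

We also recover the converse from \cite[\S3.3]{LSW}. Its last assertion
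relies, there and here, on Arthan's theorem \cite{Ar} that
$\pi_*\KS_n=\Q[\iota^{\pm1}]$ for odd $n>1$.

\begin{thm}
If $T$ is an isomorphism for a T-dual pair over a point, then $\beta$ is a
unit. If moreover $q>1$, then $R$ is rational.
\end{thm}

\begin{proof}
The first claim is immediate from Lemmas \ref{lem:coboundary} and
\ref{lem:acyclic}. For the second, $\Omega\omega$ is adjoint to an $A_\infty$
map $A=\Sigma^\infty K(\Z,n+1)_+\to R$ which takes $\iota$ to $\beta$. As
$\iota$ acts invertibly on $R$, we have $R\simeq\KS_n\wedge_AR$, and this is
rational because $\KS_n$ is.
\end{proof}

\end{document}
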